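\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\nw}[1]{\|#1\|_*}

\title{Analytical study of black hole lasing with a receding inner horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Self-amplifying Hawking radiation is usually analysed for two horizons at a fixed distance, whereas in the Technion experiment they drift apart. We prove, within Bogoliubov theory and for a broad class of time-dependent condensate flows, that any nonzero recession speed removes the laser instability. The energy of an arbitrary perturbation grows at most as $\exp(C\log^2t)$, and at most as a power of $t$ if the inner horizon is soft. The same kind of bound holds for zero-point and thermal fluctuations, while the deterministic Bogoliubov-Cerenkov response never dies out. With $\cN$ atoms per healing length, the fluctuations stay negligible up to a time $\exp(c\sqrt{\log\cN})$, instead of the time of order $\log\cN$ found in a static laser.
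\end{abstract}

\maketitle

\section{Introduction}

The thermal emission of black holes predicted by Hawking~\cite{Hawking} is too faint for astronomical detection. Unruh pointed out that the same effect should occur for sound, wherever a flow crosses the sonic speed~\cite{Unruh}. Atomic condensates are well suited to this programme, and their superluminal dispersion brings a further phenomenon. If the supersonic region ends at a second, white hole horizon, waves can circulate between the two horizons and gain amplitude at each passage. This is the black hole laser of Corley and Jacobson~\cite{CJ}. For a static cavity above threshold it is described by complex-frequency modes~\cite{CP,FP,MP}, which amplify even the vacuum exponentially.

A growing fringe pattern between two sonic horizons was reported in 2014~\cite{Stein}. Tettamanti, Cacciatori, Parola and Carusotto reproduced it with a mean-field simulation~\cite{TCPC}. They concluded that a laser instability is at work, with a deterministic Bogoliubov-Cerenkov seed~\cite{BC}, and they left the inclusion of zero-point fluctuations open. Wang, Jacobson, Edwards and Clark also found the Cerenkov wave, but saw no lasing, even with simulated quantum noise~\cite{Wang1,Wang2}. They observed that the inner horizon recedes from the outer one, and stressed that this motion is not an adiabatic deformation of a static cavity. Other simulations were read in favour of lasing~\cite{SdN}, while later data support Cerenkov stimulation~\cite{Kolobov,Stein22}. On the theoretical side, nonstationarity has been treated as a correction to the adiabatic limit~\cite{LP}, and the competition between the two seeds has been simulated in a cavity of fixed length~\cite{dNS}.

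All these studies rely on particular parameters and finite times, or on a cavity that is static or nearly so. They leave open whether a cavity that keeps opening can lase at all. In this Letter we show that it cannot, under hypotheses stated below, and we bound the contribution of quantum and thermal noise at all times. In these flows the deterministic origin of the signal, inferred numerically in~\cite{TCPC}, thus becomes a theorem, and it holds without any exponential instability.

\section{The Technion configuration}

In the experiment a potential step is swept through an elongated condensate. Atoms accelerate down the step and cross the black hole horizon. The trap then slows them until they cross the white hole horizon. According to the simulations of~\cite{Wang1}, the flow near the white hole is approximately steady in its own frame, and after a transient the distance between the horizons grows uniformly.

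We keep three features of this picture: the fluid expands at the outer horizon, it is compressed at the inner one, and the two move apart. We replace the finite cloud by an infinite condensate, so that the question of late-time instability is well posed. As in the mode analyses of the static laser, the background is smooth and the fringes are a perturbation of it.

\section{The theoretical model}

We set $\hbar=m=1$, take a reference healing length as unit, and orient $x$ along the flow. The mean field obeys
\[
i\psi_t=-\tfrac12\psi_{xx}+V(x,t)\psi+\mu(|\psi|^2)\psi .
\]
This covers the Gross-Pitaevskii equation, $\mu\propto n$, and the non-polynomial equation~\cite{NPSE} used in~\cite{TCPC}, for which $\mu=\omega_\perp(1+3r/2)/\sqrt{1+r}$ with $r=2a_sn$.

Let $\psi_0$ be a solution with density $n=\cN\rho$, velocity $v$ and sound speed $c_s$, where $c_s^2=n\mu'(n)$ and $\cN$ is the number of atoms in a reference healing length. For $\psi=\psi_0(1+\phi)$, linearisation gives (see e.g.~\cite{Macher})
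\[
i(\partial_t+v\partial_x)\phi=-\frac1{2\rho}(\rho\phi_x)_x+2c_s^2\,\mathrm{Re}\,\phi .
\]
We label fluid elements by $y$, with $dy=\rho\,dx-\rho v\,dt$, and write $\phi=a+i\theta$, $\eta=\theta_y$. Thus $2a$ is the relative density perturbation and $\rho\eta$ the velocity perturbation. With time derivatives taken at fixed $y$, the pair $u=(a,\eta)$ satisfies
\begin{equation}\label{bdg}
a_t=-\tfrac12(A\eta)_y,\qquad \eta_t=(Ma)_y,\qquad Ma=\tfrac12(Aa_y)_y-2Ba,
\end{equation}
where $A=\rho^2$ and $B=c_s^2$. The Bogoliubov field operators obey the same equations, with $[a(y),\theta(y')]=i\delta(y-y')/(2\cN)$. No hydrodynamic or WKB approximation is made. The flat-profile model of~\cite{MP,dNS} corresponds to $A=1$.

Throughout, $A$ and $B$ are smooth for $t\ge0$, lie between positive constants, and have bounded derivatives. Equation~\eqref{bdg} is then well posed in the Sobolev spaces $\cH^k=H^{k+1}\times H^k$, and by density we may compute with smooth solutions. The letters $C,c$ denote positive constants that depend only on the background.

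We measure perturbations by their energy in the local rest frame of the fluid,
\begin{equation}\label{energy}
E=\int\Big[\frac A2(a_y^2+\eta^2)+2Ba^2\Big]dy .
\end{equation}
It is positive even in supersonic regions, and equivalent to $\|u\|_{\cH^0}^2$. We also define the compression rate
\[
\Lambda(y,t)=\tfrac12\max\{A_t/A,\;B_t/B,\;0\}.
\]
Continuity gives $A_t/A=-2v_x$ and $B_t/B=-\beta v_x$, with $\beta=d\log c_s^2/d\log n$. For the two equations above, $\beta=1$ and $\beta=1+\frac{3r}{4+3r}-\frac{3r}{2+2r}\in(0,1]$ respectively. In both cases, therefore, $\Lambda=\max\{-v_x,0\}$.

We call the inner horizon \emph{soft} if $\Lambda\le\alpha/t$ everywhere for $t\ge1$. This happens when the deceleration is spread over a cavity whose length grows linearly.

To describe a horizon that stays \emph{sharp}, let $J>0$ be the flux through it and let $s=y+Jt$ be the coordinate attached to it. We assume that for $t\ge t_*$ there are a constant $K$ and a nondecreasing function $L(t)$ with the following properties.
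\begin{itemize}
\item[(H1)] For $|s|\le L(t)$ the flow is steady: $A=\bar A(s)$ and $B=\bar B(s)$. The fixed profiles $\bar A,\bar B$ are defined on the whole line, obey the same bounds as $A,B$, are nondecreasing, and satisfy $\bar A'+\bar B'\le K/(1+|s|)$.
\item[(H2)] For $|s|\ge L(t)$ we have $\Lambda\le K/L(t)$.
\end{itemize}
The black hole lies in the second region. Since (H2) does not restrict expansion, this horizon may be steep, change shape and move irregularly. Neither hypothesis restricts the formation stage $t<t_*$.

An example is $\rho=\rho_1(y+J_1t)+\rho_2(y+Jt)$, where $\rho_1$ decreases, $\rho_2$ increases, and both are constant outside a bounded interval. The Madelung equations determine the potential, which at late times consists of two moving steps. For $J_1=J$ and suitable densities this is a static two-horizon flow. For any $J_1>J$, the hypotheses hold with $L(t)=\kappa t$ and $0<\kappa<J_1-J$.

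\section{Results}

The first result holds for every flow.

\begin{result}\label{r1}
For $t\ge t'$,
\begin{equation}\label{speed}
E(t)\le E(t')\exp\Big(2\int_{t'}^t\sup_y\Lambda(y,\tau)\,d\tau\Big).
\end{equation}
For a soft inner horizon, $E(t)\le(t/t')^{2\alpha}E(t')$ whenever $t'\ge1$.
\end{result}

For a sharp horizon, \eqref{speed} still allows exponential growth. Our main result rules this out.

\begin{result}\label{r2}
Assume (H1) and (H2). There are constants $C$ and $L_0$ such that, for $t\ge t'\ge t_*$ and $L_0\le L\le L(t')$,
\begin{equation}\label{window}
E(t)\le CL^5\exp\Big(C\,\frac{\log L}{L}\,(t-t')\Big)E(t').
\end{equation}
If $L(t)\to\infty$, however slowly, then $\limsup_{t\to\infty}t^{-1}\log E(t)\le0$ for every solution. If $L(t)\ge\kappa t$ with $\kappa>0$, then
\begin{equation}\label{logsq}
E(t)\le Ce^{C\log^2(2+t)}E(t')\qquad\text{for all }0\le t'\le t .
\end{equation}
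\end{result}

To compare the possible seeds we use smeared density and velocity observables,
\[
O_w=\int(w_1a+w_2\eta)\,dy,\qquad \nw w^2=\|w_1\|_{L^2}^2+\|w_2\|_{H^1}^2 .
\]
For the deterministic seed, suppose that $\bar A$ and $\bar B$ are constant outside a bounded interval. Let the flow be supersonic on its left, $\bar B<J^2/\bar A$, and subsonic on its right, $\bar B>J^2/\bar A$. Fix a nonzero real solution $U$ of
\begin{equation}\label{und}
-\tfrac12(\bar AU')'+2(\bar B-J^2/\bar A)U=0
\end{equation}
that decays as $s\to+\infty$. On the supersonic side $U$ is a sinusoid with the Cerenkov wave number.

\begin{result}\label{r3}
Assume (H1) with such profiles and with $L(t)\ge\kappa t$. Add a potential $\epsilon W(s)$, with $W$ smooth and compactly supported, and put $I=\int WU\,ds$. For every sufficiently large $t$ and every state, there are $t'\in[t/2,t]$ and $w$ with $\nw w=1$ such that
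\begin{equation}\label{signal}
|\langle O_w(t')\rangle|\ge c\,|\epsilon I|\sqrt t .
\end{equation}
\end{result}

The right-hand side is the norm of a wave of amplitude $\epsilon I$ that fills a length proportional to $t$. The overlap $I$ is nonzero for generic $W$.

For the stochastic seeds, let $\cG(t)\ge1$ be the smallest number such that $E(t)\le\cG(t)^2E(t')$ for all solutions of \eqref{bdg} and all $t'\le t$.

\begin{result}\label{r4}
If the condensate is uniform at $t=0$ and in equilibrium at temperature $T\ge0$, then for every $w$
\begin{equation}\label{noise}
\mathrm{Var}\,O_w(t)\le C\,\frac{1+T}{\cN}\,(1+t)^2\,\cG(t)^2\,\nw w^2 .
\end{equation}
\end{result}

These statements combine as follows. In a static laser with growth rate $\Gamma$, the vacuum produces fluctuations of order one at $t\simeq(\log\cN)/2\Gamma$. With a sharp horizon receding at constant speed, \eqref{logsq} and \eqref{noise} show that zero-point and thermal noise cannot do so before
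\begin{equation}\label{tq}
t=\exp\Big(c\sqrt{\log\big[\cN/(1+T)\big]}\Big).
\end{equation}
For large $\cN$ this exceeds every power of $\log\cN$. With a soft horizon the corresponding time is at least $c[\cN/(1+T)]^{1/(2\alpha+2)}$. Moreover, under (H2), the observable of Result~\ref{r3} has a signal-to-noise ratio of at least
\[
c\,|\epsilon I|\sqrt{\cN/(1+T)}\;e^{-C\log^2t}.
\]
Thus any fixed imperfection with $I\neq0$ dominates the noise, for large $\cN$, up to a time of the form \eqref{tq}.

\section{The amplification}

We differentiate \eqref{energy} and integrate by parts. The terms containing $a_t$ and $\eta_t$ add up to $-2\int a_t\,Ma\,dy+\int A\eta\,(Ma)_y\,dy$, which vanishes by \eqref{bdg}. What remains is
\begin{equation}\label{balance}
\frac{dE}{dt}=\int\Big[\frac{A_t}2(a_y^2+\eta^2)+2B_ta^2\Big]dy .
\end{equation}
This proves Result~\ref{r1}. The identity is a dispersive relative of the classical energy balance for waves on a strained flow~\cite{BG}, and factoring out $\psi_0$ is familiar from Ginzburg-Landau theory~\cite{LM}.

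By \eqref{balance}, the black hole can only lower $E$. To prove Result~\ref{r2} we must control the work done at the white hole. At high frequency we use the momentum balance. At low frequency we use the fact that a time-reversed white hole is a black hole~\cite{Macher,Mayoral}, so that \eqref{balance} has a favourable sign for the adjoint problem.

Fix $L\le L(t')$. At all times after $t'$, in the region $|s|<L$ and in the coordinate $s$, equation \eqref{bdg} reads $u_t=\cL_Ju$ with
\[
\cL_J(a,\eta)=\big(-Ja_s-\tfrac12(\bar A\eta)_s,\;-J\eta_s+(Ma)_s\big).
\]
Here and until the end of the next section, $M$ is built from $\bar A$ and $\bar B$. We use two smooth cutoffs with values in $[0,1]$, both fixed functions of $s/L$:
\begin{itemize}
\item $\chi=1$ for $|s|\le L/8$, and $\chi=0$ for $|s|\ge L/4$;
\item $\chi_1=1$ for $|s|\le L/2$, and $\chi_1=0$ for $|s|\ge3L/4$.
\end{itemize}
Define
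\[
X[u]=\int\chi^2\Big[\frac{\bar A'}2(|a_s|^2+|\eta|^2)+2\bar B'|a|^2\Big]ds\ge0 .
\]
By (H1) and (H2), $\Lambda\le C/L$ for $|s|\ge L/8$ at all times after $t'$. Hence
\begin{equation}\label{bal2}
dE/dt\le JX[u]+CE/L .
\end{equation}
In the rest of this section $\|\cdot\|$ is the $\cH^0$ norm on $|s|<L$, and $\gamma_1=1+\sup\Lambda$.

\begin{lemma}
For each $\delta>0$ there are $C_0,L_0,C$ with the following property. Let $L\ge L_0$, and let $\gamma=\mathrm{Re}\,z$ lie in $[C_0L^{-1}\log L,\gamma_1]$. If $(z-\cL_J)u=F$ on $|s|<L$, then
\begin{equation}\label{lemma}
X[u]\le\delta\gamma\|u\|^2+CL^5\|F\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The equations are
\begin{equation}\label{ode}
(z+J\partial_s)a+\tfrac12(\bar A\eta)_s=F_1,\qquad (z+J\partial_s)\eta-(Ma)_s=F_2 .
\end{equation}
They form an elliptic system, so $u\in\cH^2$ locally. We treat $|z|\ge R$ and $|z|\le R$ separately, with $R$ chosen in the first step. A star denotes complex conjugation.

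\emph{High frequencies.} Multiply the two equations by $\chi^2\eta^*$ and $\chi^2a^*$ respectively, add them, take the real part and integrate. We use
\begin{align*}
2\,\mathrm{Re}\,\eta^*(\bar A\eta)_s&=(\bar A|\eta|^2)_s+\bar A'|\eta|^2,\\
\mathrm{Re}\,a_s^*Ma&=\big(\tfrac14\bar A|a_s|^2-\bar B|a|^2\big)_s+\tfrac14\bar A'|a_s|^2+\bar B'|a|^2 .
\end{align*}
Every term in which a derivative falls on $\chi$ is $O(\|u\|^2/L)$, after one more integration by parts in $\int(\chi^2)'a^*Ma$. Therefore
\[
\tfrac12X[u]+2\gamma\,\mathrm{Re}\!\int\chi^2a\eta^*=\mathrm{Re}\!\int\chi^2(\eta^*F_1+a^*F_2)+O(\|u\|^2/L).
\]
Multiplying the first equation of \eqref{ode} by $\chi^2a^*$ and integrating by parts gives $|z|\int\chi^2|a|^2\le C(\|u\|^2+\|F\|^2)$. For $|z|\ge R$ we conclude that
\[
X[u]\le C(\gamma R^{-1/2}+L^{-1})\|u\|^2+CL\|F\|^2 ,
\]
with $C$ independent of $R\ge1$. We fix $R$ so that $CR^{-1/2}\le\delta/2$. Then \eqref{lemma} follows once $\gamma L$ is large.

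\emph{Low frequencies.} Let $|z|\le R$. The operator $\cL_{-J}$, taken on the whole line, describes the flow $A=\bar A(y-Jt)$, $B=\bar B(y-Jt)$. For this flow $A_t\le0$ and $B_t\le0$, so by \eqref{balance} $\cL_{-J}$ generates a contraction semigroup in the energy norm. Together with the elliptic estimate $\|g\|_{\cH^2}\le C(\|\cL_{-J}g\|_{\cH^0}+\|g\|_{\cH^0})$, this gives
\[
\|(z-\cL_{-J})^{-1}\|_{\cH^0\to\cH^2}\le C/\gamma .
\]

We now insert an exponential weight, following Combes and Thomas~\cite{CT}. Let $f=b\gamma Lf_0(s/L)$, where $b>0$ and $f_0\ge0$ is smooth, with $f=0$ for $|s|\le L/4$ and $f=b\gamma L$ for $|s|\ge L/2$. The derivatives of $f$ are $O(b\gamma)$. Hence $e^f\cL_{-J}e^{-f}-\cL_{-J}$ has norm at most $Cb\gamma$ from $\cH^2$ to $\cH^0$. For a small fixed $b$ this perturbation can be absorbed, and
\begin{equation}\label{ct}
\|e^f(z-\cL_{-J})^{-1}g\|_{\cH^2}\le C\gamma^{-1}\|e^fg\|_{\cH^0}.
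\end{equation}

Choose $w_1=\chi^2a^*-(\chi^2a_s^*)_s$ and $w_2=\chi^2\eta^*$. Then
\[
X[u]\le C\int\chi^2(|a|^2+|a_s|^2+|\eta|^2)=C\int(w_1a+w_2\eta).
\]
Interior regularity for \eqref{ode} gives $\|w_1\|_{H^1}+\|w_2\|_{H^2}\le C(\|u\|+\|F\|)$. Define
\begin{gather*}
(\tilde a,\tilde\eta)=(z-\cL_{-J})^{-1}(\partial_sw_2,-\partial_sw_1),\\
zp=w_1-J\tilde\eta-M\tilde a,\qquad zq=w_2+J\tilde a-\tfrac12\bar A\tilde\eta .
\end{gather*}
Differentiating the last two expressions and using the equation for $(\tilde a,\tilde\eta)$, we find $p_s=-\tilde\eta$ and $q_s=\tilde a$. Consequently
\[
(z-J\partial_s)p+Mq_s=w_1,\qquad (z-J\partial_s)q-\tfrac12\bar Ap_s=w_2 ,
\]
which is the transpose of \eqref{ode}. Since $f=0$ on the support of $w$ and $|z|\ge\gamma$, the bound \eqref{ct} yields
\[
\|e^fp\|_{H^1}+\|e^fq\|_{H^2}\le C\gamma^{-2}(\|u\|+\|F\|).
\]

Finally we test \eqref{ode} against $(\chi_1p,\chi_1q)$. This expresses $\int(w_1a+w_2\eta)$ as $\int\chi_1(pF_1+qF_2)$ plus terms containing derivatives of $\chi_1$. These terms pair $a$ and $\eta$ with $p,q,q_s,q_{ss}$ in the region $|s|\ge L/2$, where $e^f=e^{b\gamma L}$. Thus
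\[
X[u]\le C\gamma^{-2}(\|u\|+\|F\|)\big(\|F\|+e^{-b\gamma L}\|u\|\big).
\]
Take $C_0\ge\max\{1,3/b\}$, so that $\gamma^{-2}\le L^2$ and $e^{-b\gamma L}\le L^{-3}$. Young's inequality gives $X[u]\le CL^{-1}\|u\|^2+CL^5\|F\|^2$. This implies \eqref{lemma} for large $L_0$, because $\gamma L\ge C_0\log L$.
\end{proof}

We can now prove Result~\ref{r2}. Fix $\delta$ so that $J\delta\|u\|^2\le E/2$, put $\gamma_L=C_0L^{-1}\log L$, and measure time from $t'$. Set
\[
\Phi_\gamma(t)=\int_t^\infty e^{-2\gamma\tau}E(\tau)\,d\tau ,
\]
and suppose for the moment that $\Phi_\gamma(0)<\infty$ for some $\gamma\in[\gamma_L,\gamma_1]$.

Let $\zeta(t)$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ near $t=0$ and $\zeta=1$ for $t\ge1$. On $|s|<L$ we have $(\partial_t-\cL_J)(\zeta u)=\zeta'u$. We take the Laplace transform along $\mathrm{Re}\,z=\gamma$, apply the Lemma at each frequency, and use Plancherel's theorem. Since $E\le CE(0)$ for $t\le1$ by Result~\ref{r1}, we obtain
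\[
J\int_0^\infty e^{-2\gamma t}X[u]\,dt\le\frac\gamma2\Phi_\gamma(0)+CL^5E(0).
\]
Now multiply \eqref{bal2} by $e^{-2\gamma t}$ and integrate. For large $L_0$ the coefficient $C/L$ in \eqref{bal2} is at most $\gamma/2$, and so
\[
e^{-2\gamma t}E(t)+2\gamma\int_0^te^{-2\gamma\tau}E\,d\tau\le\gamma\Phi_\gamma(0)+CL^5E(0).
\]
Letting $t\to\infty$ bounds $\gamma\Phi_\gamma(0)$. Substituting this bound back, we arrive at
\begin{equation}\label{apriori}
\gamma\Phi_\gamma(0)\le CL^5E(0),\qquad E(t)\le CL^5e^{2\gamma t}E(0).
\end{equation}

It remains to show that $\Phi_{\gamma_L}(0)$ is finite, for which we use an argument of Datko~\cite{Datko}. By Result~\ref{r1}, $\Phi_{\gamma_1}(0)$ is finite. Suppose that $\Phi_\gamma(0)$ is finite for some $\gamma\in[\gamma_L,\gamma_1]$. The first bound in \eqref{apriori} also holds from any later initial time, with the same $L$. Therefore
\[
\Phi_\gamma(t)\le CL^6e^{-2\gamma t}E(t)=-CL^6\,\Phi_\gamma'(t),
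\]
and $\Phi_\gamma(t)$ decays at least as $e^{-t/(CL^6)}$. The integral then stays finite when $\gamma$ is lowered by $1/(4CL^6)$. This step does not depend on $\gamma$, so finitely many steps reach $\gamma_L$. At $\gamma=\gamma_L$, \eqref{apriori} is \eqref{window}.

If $L(t)\to\infty$, we may take $L$ arbitrarily large in \eqref{window} by choosing $t'$ late, which proves the statement on the growth exponent. If $L(t)\ge\kappa t$, we apply \eqref{window} on successive intervals $[t_j,2t_j]$ with $L=\kappa t_j$. Each interval multiplies $E$ by at most $(2+t)^C$, and there are $O(\log(2+t))$ of them. The bounded initial interval on which $t_j<\max\{t_*,L_0/\kappa\}$ is covered by Result~\ref{r1}. This gives \eqref{logsq} and completes the proof.

The form of \eqref{logsq} has a simple interpretation, which the proof does not use. In a linearly growing cavity each round trip lasts a fixed factor longer than the previous one, so only about $\log t$ of them fit in a time $t$. The gain at a horizon diverges at low frequency~\cite{Mayoral}, but within a time $t$ it can supply no more than a power of $t$ per trip.

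\section{The seed}

We turn to Result~\ref{r3}. The added potential contributes $-\epsilon W'$ to $\eta_t$. Fix a large $t$ and put $L=\kappa t/2$, so that the flow is steady on $|s|\le L$ during $[t/2,t]$. For smooth $Y_1(s)$ and $Y_2(s)$ supported in this region, the mean values of $a$ and $\eta$ satisfy
\begin{multline}\label{force}
\frac d{dt}\int(Y_1\eta-2JY_2a)\,ds=\epsilon\int WY_1'\,ds\\
+\int\Big[J(Y_1'-\bar AY_2')\,\eta-(MY_1'+2J^2Y_2')\,a\Big]ds .
\end{multline}
We choose
\[
Y_1=-\chi\int_s^\infty U\,ds',\qquad Y_2=-\chi\int_s^\infty\frac U{\bar A}\,ds' .
\]
The two integrals are bounded, together with their derivatives, because $U$ decays exponentially on one side and is sinusoidal on the other. The observable on the left of \eqref{force} therefore has norm at most $C\sqrt L$.

Where $\chi=1$ we have $Y_1'=U=\bar AY_2'$, and the bracket in \eqref{force} vanishes by \eqref{und}. Elsewhere, each surviving term carries a derivative of $\chi$. The second line of \eqref{force} is thus an observable whose weights and their derivatives are $O(1/L)$ on a set of length at most $L$. Its norm is at most $C/\sqrt L$. For large $t$ the support of $W$ lies where $\chi=1$, so the first term on the right equals $\epsilon I$.

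Let $S$ be the supremum of $|\langle O_w(t')\rangle|$ over $t'\in[t/2,t]$ and $\nw w=1$. Integrating \eqref{force} over this time interval gives
\[
|\epsilon I|\,t/2\le C\big(\sqrt L+t/\sqrt L\big)S\le C\sqrt t\,S ,
\]
which proves \eqref{signal}.

The argument uses nothing about the outer horizon, so no wave returning from it can cancel the response. It bounds the total density and velocity signal, without separating the fringes from the long sound waves that accompany them. The source is weighted by the undulation $U$ at the inner horizon, which is where the simulations of~\cite{TCPC,Wang1} see the pattern appear.

\section{Correlation function}

We finally prove Result~\ref{r4}, starting from the initial state. In a uniform condensate, let $\varepsilon_k=Ak^2/2$ and $\Omega_k=\sqrt{\varepsilon_k(\varepsilon_k+2B)}$. The equilibrium spectra of $a$ and $\eta$ are respectively
\[
\frac{\varepsilon_k}{4\cN\Omega_k}\coth\frac{\Omega_k}{2T}
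\qquad\text{and}\qquad
\frac{k^2\Omega_k}{4\cN\varepsilon_k}\coth\frac{\Omega_k}{2T}.
\]
Since $\coth x\le1+1/x$ and $\varepsilon_k\le\Omega_k\le\varepsilon_k+B$, they are at most $C(1+T)/\cN$ and $C(1+T+k^2)/\cN$. Hence
\begin{equation}\label{init}
\mathrm{Var}\,O_w(0)\le C(1+T)\,\cN^{-1}\nw w^2 .
\end{equation}
This is the only property of the state that we use.

Next we transport the observable back to $t=0$. Let $(p,q)$ solve
\[
p_t=Mq_y,\qquad q_t=-\tfrac12Ap_y
\]
backwards in time, with $(p,q)=w$ at time $t$. Then $\int(pa+q\eta)\,dy$ is conserved by \eqref{bdg}. In the Heisenberg picture, therefore, $O_w(t)=O_{(p,q)(0)}(0)$. A deterministic source only adds a number to this identity and does not affect the variance.

Apply the conservation law to classical solutions with $a(t')=0$ and arbitrary $\eta(t')$. By the definition of $\cG$,
\[
\Big|\int q(t')\,\eta(t')\,dy\Big|\le C\nw w\,E(t)^{1/2}\le C\cG(t)\nw w\,\|\eta(t')\|_{L^2}.
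\]
Thus $\|q(t')\|_{L^2}\le C\cG(t)\nw w$ for all $t'\le t$.

This bound is too weak to insert in \eqref{init}, because zero-point noise extends to arbitrarily short wavelengths. To recover the missing derivative we introduce
\[
Q=\int\Big(p^2+q_y^2+\frac{4B}Aq^2\Big)dy ,
\]
which is equivalent to $\nw{(p,q)}^2$. The first two terms contribute $-4\int Bpq_y$ to $dQ/dt$. The third contributes $4\int(Bq)_yp+\int(4B/A)_tq^2$. The terms with $q_y$ cancel, leaving
\[
\frac{dQ}{dt}=4\int B_y\,pq\,dy+\int\Big(\frac{4B}A\Big)_tq^2\,dy,
\qquad\Big|\frac{dQ}{dt}\Big|\le C\|q\|_{L^2}\sqrt Q .
\]
Integration gives $\sqrt{Q(0)}\le C(1+t)\,\cG(t)\nw w$. Together with \eqref{init}, this proves \eqref{noise}.

The connected density correlation function $G^{(2)}$ inherits the bound. Taking $w_2=0$ and using the Cauchy-Schwarz inequality, we find for a sharp horizon with $L(t)\ge\kappa t$
\[
\Big|\iint h(y)\,h'(y')\,\frac{G^{(2)}(y,y';t)}{n(y)\,n(y')}\,dy\,dy'\Big|
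\le C\,\frac{1+T}{\cN}\,e^{C\log^2(2+t)}\,\|h\|_{L^2}\|h'\|_{L^2}
\]
for any two real weights $h$ and $h'$. A chequerboard seeded by vacuum or thermal noise therefore cannot grow exponentially at late times. Run-to-run changes of the background itself, invoked in~\cite{TCPC,Wang2} to explain the measured pattern, are a separate contribution.

\section{Conclusions}

We have shown that the black hole laser instability does not survive a steady separation of the horizons. Under (H1) and (H2), no perturbation grows exponentially once the cavity opens without limit, whatever the recession speed. At constant speed the energy gain is at most $\exp(C\log^2t)$, and for a soft inner horizon it is at most a power of $t$.

This sharpens the conclusions of~\cite{TCPC} in one respect and qualifies them in another. Their simulation showed that fluctuations are not needed to produce the fringes. In the flows considered here, zero-point and thermal noise provably cannot produce them before the time \eqref{tq}, while the deterministic response persists. On the other hand, any growth in such flows is transient or subexponential, and is not a sustained laser instability. This supports the numerical findings of~\cite{Wang1,Wang2} and extends them to a whole class of flows and to all times.

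The results have definite limits. They concern the linear theory on a smooth, infinite background, and (H1) requires the neighbourhood of a sharp horizon to be steady. In the experiment the fringes are large and the density in the cavity changes with time. The constants in Result~\ref{r2} have not been optimised, and they deteriorate as the recession speed tends to zero. We therefore do not exclude a transient of exponential appearance during the 120~ms of~\cite{Stein}. Nor have we shown that the factor $\log^2t$ is attained. Finding the exact growth law, and including the nonlinear reaction of the Cerenkov wave on the flow, remain open problems.

\end{document}
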